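\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\def\RR{\mathbb{R}}\def\EE{\mathbb{E}}\def\PP{\mathbb{P}}\def\WW{\mathbb{W}}
\def\ep{\varepsilon}\def\Id{\mathrm{Id}}\def\Cov{\mathrm{Cov}}
\def\bS{\mathbf{S}}\def\bh{\mathbf{h}}\def\sz{\mathsf{z}}\def\cG{\mathscr{G}}
\allowdisplaybreaks

\begin{document}
\title{\Large\bf Optimal Rates in the Functional Central Limit Theorem for Multi-Scale McKean-Vlasov SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} Let $X^\ep$ be the slow component of a fully coupled slow-fast McKean-Vlasov system and let $\bar X$ be its averaged limit. Hong, Li, Liu and Sun proved that $(X^\ep-\bar X)/\sqrt\ep$ converges weakly in $C([0,T];\RR^n)$. We determine the speed of this convergence in the Wasserstein distance of the uniform norm. Under their hypotheses alone the error is $O(\ep^{1/3})$, and for an $L^q$-dissipative fast equation, $q\ge6$, it is $O(\ep^{1/2-1/q})$. These exponents cannot be increased. If the fast diffusion coefficient is bounded, the error is $O(\sqrt\ep\log^2(1/\ep))$. If the limiting covariance is also uniformly nondegenerate, it is $O(\sqrt\ep\log(1/\ep))$, and this order is attained. The proofs rest on two approximation theorems of Koml\'os-Major-Tusn\'ady type for vector-valued martingales with time dependent covariance.

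\medskip
\noindent{\bf Keywords:} McKean-Vlasov equation; Multi-scale; Functional central limit theorem; Wasserstein distance; Strong approximation

\tableofcontents

\section{Introduction}

A McKean-Vlasov SDE describes one particle in an infinite population with mean field interaction. When the particle also drives, and is driven by, a rapidly varying environment, one arrives at the system
\begin{equation}\label{sys}
\left\{\begin{aligned}
dX^\ep_t&=b(X^\ep_t,\mu^\ep_t,Y^\ep_t)\,dt+\sigma(X^\ep_t,\mu^\ep_t)\,dW^1_t,& X^\ep_0&=\xi,\\
dY^\ep_t&=\ep^{-1}f(X^\ep_t,\mu^\ep_t,Y^\ep_t)\,dt+\ep^{-1/2}g(X^\ep_t,\mu^\ep_t,Y^\ep_t)\,dW^2_t,& Y^\ep_0&=\zeta,
\end{aligned}\right.
\end{equation}
in $\RR^n\times\RR^m$. Here $\mu^\ep_t$ is the law of $X^\ep_t$, and $(W^1,W^2)$ is a standard Brownian motion in $\RR^{d_1}\times\RR^{d_2}$ independent of $(\xi,\zeta)$.

Let $\nu^{x,\mu}$ be the invariant measure of the frozen equation $dy=f(x,\mu,y)ds+g(x,\mu,y)dB$, and put $\bar b(x,\mu)=\int b(x,\mu,y)\nu^{x,\mu}(dy)$. R\"ockner, Sun and Xie \cite{RSX} showed that $X^\ep$ converges, with strong order $1/2$, to the solution of
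$$d\bar X_t=\bar b(\bar X_t,\bar\mu_t)\,dt+\sigma(\bar X_t,\bar\mu_t)\,dW^1_t,\qquad \bar X_0=\xi,$$
where $\bar\mu_t$ is the law of $\bar X_t$.

\subsection*{Central limit type theorem}
Hong, Li, Liu and Sun \cite[Theorem 2.1]{HLLS} proved that
$$Z^\ep:=\frac{X^\ep-\bar X}{\sqrt\ep}$$
converges weakly in $C([0,T];\RR^n)$ to the solution $Z$ of a linear SDE. Their argument uses tightness and gives no rate.

Rates are known for the law of $Z^\ep_t$ at a single time. R\"ockner and Xie \cite{RX} treat smooth test functions for classical SDEs. Li and Xie \cite{LX} obtain the order $\sqrt\ep$ for $C^4_b$ test functions and a related McKean-Vlasov system. Wasserstein bounds for one-time marginals of multi-scale diffusions are given in \cite{BS,Dh}. None of these results controls a functional of the whole path, such as its maximum. On path space, Bakhtin and Kifer \cite{BK} and Kifer \cite{Ki} bound the error by a small power of $\ep$, for systems without distribution dependence. In \cite{Ki} the mean square error is $O(\ep^{1/(270n)})$.

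\subsection*{Optimal rates on path space}
Let $\WW_1$ be the Wasserstein distance of the uniform norm. We prove that
$$\WW_1(Z^\ep,Z)\le C\ep^{1/3}$$
under exactly the hypotheses of \cite[Theorem 2.1]{HLLS}, and that $1/3$ is the best exponent under those hypotheses. For bounded $g$ and uniformly nondegenerate limiting covariance we obtain the optimal order $\sqrt\ep\log(1/\ep)$. For bounded $g$ and degenerate covariance our bound is larger by one logarithm, and we do not know whether that logarithm is needed.

These are the rates of Koml\'os, Major and Tusn\'ady \cite{KMT} for $1/\ep$ independent summands, but the extensions of their theorem known to us do not cover \eqref{sys}. The multivariate results surveyed in \cite{Za}, and the one for time series in \cite{KW}, need well conditioned covariances. Berkes, Liu and Wu \cite{BLW} and, for vectors, Li and Wu \cite{LW} obtain the optimal polynomial rates for stationary sequences. The logarithmic rates in \cite{MR,BaS} rely on regeneration. In \eqref{sys} the covariance moves with $\bar X_t$ and may change rank, and the fast noise may be degenerate.

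We first use the Poisson equation, as in \cite{RSX,HLLS}, and condition on the slow noise. This reduces the problem to a martingale, whose memory we make finite as in \cite{BLW}. We then follow the conditional covariance of the future of this martingale and split its fluctuations into dyadic scales. For degenerate covariance we cancel these fluctuations by a linear feedback. The result is a martingale with deterministic total quadratic variation, whose terminal value is therefore Gaussian; this way of producing a Gaussian vector is used by Eldan, Mikulincer and Zhai \cite{EMZ}. The matrix products that define the scales are similar to those in the self-balancing walk of \cite{ALS}. For nondegenerate covariance we turn a Lindeberg interpolation into a transport equation by Gaussian integration by parts, in the spirit of \cite{Ch,LNP}.

\medskip
Section 2 contains the assumptions and the results. The two martingale approximation theorems are proved in Section 3, the upper bounds in Section 4 and the lower bounds in Section 5. The letters $C,c$ denote positive constants independent of $\ep$, whose values may vary.

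\section{Main results}

\subsection{Main framework}
For matrices, $\|\cdot\|$ is the Hilbert-Schmidt norm and $\|\cdot\|_{\rm op}$ the operator norm. For paths and finite sequences, $\|\cdot\|_\infty$ is the uniform norm, and $\WW_1(X,X')$ is the infimum of $\EE\|X-X'\|_\infty$ over all couplings of the two laws. The measure argument of the coefficients ranges over the probability measures on $\RR^n$ with finite second moment, equipped with the distance $\WW_2$. The Lions derivative is denoted by $\partial_\mu$.

We fix $T>0$, $q\ge6$ and $\xi,\zeta\in L^6(\Omega)$, and assume the following.

\medskip\noindent{\bf A1.} The maps $b,\sigma,f,g$ are Lipschitz, and there is $\kappa>0$ such that for all $x,\mu,y,y'$,
\begin{equation}\label{diss}
2\langle f(x,\mu,y)-f(x,\mu,y'),y-y'\rangle+(q-1)\|g(x,\mu,y)-g(x,\mu,y')\|^2\le-\kappa|y-y'|^2.
\end{equation}

\noindent{\bf A2.} For $F=b,\sigma,f,g$, the derivatives of orders one and two in $(x,y)$, as well as $\partial_\mu F(\cdot)(z)$ and $\partial_z\partial_\mu F(\cdot)(z)$, are bounded and jointly continuous. For $F=b,f,g$ we require in addition that:
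\begin{itemize}
\item these derivatives are uniformly continuous, and $\partial_\mu\partial_yF$ is bounded in $L^2(\mu)$;
\item $\partial_\mu F$, $\partial^2_{xx}F$, $\partial^2_{xy}F$, $\partial^2_{yy}F$ and, in the norm of $L^2(\mu)$, $\partial_z\partial_\mu F$ are H\"older continuous in $y$, uniformly in the other variables.
\end{itemize}

\noindent{\bf A3.} The maps $f(x,\mu,0)$ and $g(x,\mu,0)$ are bounded.

\begin{remark}
For $q=6$ these are the hypotheses of \cite[Theorem 2.1]{HLLS}. Neither $\sigma$ nor $g$ is assumed to be elliptic.
\end{remark}

\subsection{Rate of convergence}
Let $y^{x,\mu,y}$ be the solution of the frozen equation started at $y$. The solution of the associated Poisson equation is
$$\Phi(x,\mu,y)=\int_0^\infty\big(\EE\, b(x,\mu,y_s^{x,\mu,y})-\bar b(x,\mu)\big)\,ds.$$
Put
$$H=(\partial_y\Phi)\,g,\qquad \Theta(x,\mu)=\Big(\int HH^*(x,\mu,y)\,\nu^{x,\mu}(dy)\Big)^{1/2}.$$
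Let $\cG$ be the $\sigma$-field generated by $\xi$ and $W^1$, and let $W$ be an $n$-dimensional Brownian motion independent of $\cG$. Define $Z$ by
\begin{equation}\label{lim}
dZ_t=\partial_x\bar b(\bar X_t,\bar\mu_t)Z_t\,dt+[\partial_x\sigma(\bar X_t,\bar\mu_t)Z_t]\,dW^1_t+\Theta(\bar X_t,\bar\mu_t)\,dW_t,\qquad Z_0=0.
\end{equation}
If $\Xi$ is the fundamental matrix of the homogeneous equation, then $\Xi$ is $\cG$-measurable and
\begin{equation}\label{voc}
Z_t=\Xi_t\int_0^t\Xi_s^{-1}\Theta(\bar X_s,\bar\mu_s)\,dW_s.
\end{equation}

\begin{remark}
The limit equation in \cite{HLLS} has two further terms, with coefficients $\EE[\partial_\mu F(u,\bar\mu_t)(\bar X_t)Z_t]|_{u=\bar X_t}$ for $F=\bar b,\sigma$. By \eqref{voc} we have $\EE[Z_t|\cG]=0$, so both vanish identically. Thus \eqref{voc} solves their equation, and by uniqueness \cite[Section 5.3]{HLLS} it is their limit.
\end{remark}

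We measure the error by
$$\mathcal D_\ep=\sup_\phi\big|\EE\phi(\bar X,Z^\ep)-\EE\phi(\bar X,Z)\big|,$$
where $\phi$ ranges over the Borel functions on $C([0,T];\RR^n)^2$ with $\phi(x,0)=0$ and $|\phi(x,z)-\phi(x,z')|\le\|z-z'\|_\infty$. By Kantorovich duality,
$$\WW_1(Z^\ep,Z)\le\mathcal D_\ep,\qquad \WW_1(X^\ep,\bar X+\sqrt\ep Z)\le\sqrt\ep\,\mathcal D_\ep.$$

\begin{theorem}\label{T1}
Assume {\bf A1}-{\bf A3}, and let $0<\ep\le1/2$.

{\rm(i)} We have $\mathcal D_\ep\le C\ep^{1/2-1/q}$. In particular, $\mathcal D_\ep\le C\ep^{1/3}$.

{\rm(ii)} If $g$ is bounded, then $\mathcal D_\ep\le C\sqrt\ep\log^2(1/\ep)$.

{\rm(iii)} If $g$ is bounded and $\Theta\ge c_0\Id$ for some $c_0>0$, then $\mathcal D_\ep\le C\sqrt\ep\log(1/\ep)$.
\end{theorem}

\subsection{Optimality}
\begin{theorem}\label{T2}
{\rm(i)} For all $q'>q\ge6$ there is a system satisfying {\bf A1}-{\bf A3}, with $\xi,\zeta\in L^6(\Omega)$, such that $\WW_1(Z^\ep,Z)\ge c\,\ep^{1/2-1/q'}$ for all small $\ep$.

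{\rm(ii)} Assume {\bf A1}-{\bf A3}. If $b$ is bounded, $\sigma$ is constant and $\Theta\ge c_0\Id$ with $c_0>0$, then $\WW_1(Z^\ep,Z)\ge c\sqrt\ep\log(1/\ep)$ for all small $\ep$.
\end{theorem}

\begin{example}
In dimension one, take $b=\sin y+\int\sin(x-z)\mu(dz)$, $f=\cos x-y$ and $\sigma=g=1$. Then $\Theta$ is a positive continuous function of $\cos x$. The two theorems give $\WW_1(Z^\ep,Z)\asymp\sqrt\ep\log(1/\ep)$.
\end{example}

\section{Gaussian approximation of martingales}

For a centered square integrable process or sequence $S$, write $\Delta(S)=\WW_1(S,G)$, where $G$ is centered Gaussian with the covariance of $S$. If $S=\int h\,dB$ and $S'=\int h'dB$, then
\begin{equation}\label{stab}
|\Delta(S)-\Delta(S')|\le4\Big(\EE\int\|h_t-h'_t\|^2dt\Big)^{1/2}.
\end{equation}
To see this, take a Gaussian pair $(G,G')$ with the covariance of $(S,S')$, and apply Doob's inequality to $S-S'$ and to $G-G'$.

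\subsection{Setting and statements}
In this section the constants depend only on $n$ and $d$. Let $M\ge1$ be an integer and $L\ge2+\log M$. Let $J$ be the least integer with $2^J\ge M$, so that $J\le CL$. Let $B$ be a $d$-dimensional Brownian motion, and write $\EE_\tau$ for conditional expectation given $B$ up to time $\tau$. We consider $S_t=\int_0^th_s\,dB_s\in\RR^n$, $0\le t\le M$, under the following condition.

\medskip\noindent{\bf (H)} We have $\|h_t\|\le1$. For $t\in(k-1,k]$, the matrix $h_t$ is a function of the increments of $B$ on $[(k-2)_+,t]$.

\medskip
Put $Q_k=\int_{k-1}^kh_th_t^*dt$ and $\Sigma_k=\EE Q_k$. Both lie between $0$ and $\Id$. By martingale representation,
$$Q_k=\Sigma_k+\sum_{\alpha=1}^d\int_0^M\psi_k^\alpha(\tau)\,dB^\alpha_\tau,$$
where the symmetric matrices $\psi^\alpha_k(\tau)$ vanish for $\tau\notin(k-2,k)$.

\begin{proposition}\label{P1}
Under {\bf (H)} we have $\Delta(S)\le CL^{3/2}$.
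\end{proposition}

\begin{proposition}\label{P2}
There is $c_1>0$ with the following property. Assume {\bf (H)}, and suppose that for some $\Lambda\ge1$ and all $k,\alpha,\tau$,
$$\Sigma_k\ge\Lambda^{-1}\Id,\qquad\|\psi^\alpha_k(\tau)\|\le c_1\Lambda^{-3}L^{-1/2}.$$
Then $\Delta(S)\le C\sqrt L$.
\end{proposition}

We use two standard facts repeatedly. First, the Burkholder-Davis-Gundy (BDG) inequality for continuous martingales holds in $L^p$, $p\ge2$, with constant $C\sqrt p$. Second, the maximum of at most $CM$ random variables has $L^L$ norm at most a constant times the largest of their $L^L$ norms. In particular, $S$ and its Gaussian counterpart are within mean uniform distance $C\sqrt L$ of their linear interpolations at the integers. It therefore suffices to treat the sequence $(S_i)_{i\le M}$.

Let $E=(\RR^n)^M$, and define $e_k:\RR^n\to E$ by $(e_ku)(i)=u1_{\{i\ge k\}}$. If $h^\alpha$ are the columns of $h$, then
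$$\bS_\tau:=(S_{i\wedge\tau})_i=\sum_\alpha\int_0^\tau\bh^\alpha_t\,dB^\alpha_t,\qquad\bh^\alpha_t=e_{\lceil t\rceil}h^\alpha_t.$$
Let $\eta$ be a nondegenerate centered Gaussian vector in $E$, independent of $B$, to be chosen later. Set
$$\Sigma_k(\tau)=\EE_\tau\int_{k-1}^k1_{\{t>\tau\}}h_th_t^*\,dt,\qquad R_\tau=\Cov(\eta)+\sum_ke_k\Sigma_k(\tau)e_k^*.$$
Then $R_0=\Cov(\bS_M+\eta)$ and $R_M=\Cov(\eta)$. Moreover,
\begin{equation}\label{dR}
dR_\tau=\sum_\alpha\big(-\bh^\alpha_\tau\bh_\tau^{\alpha*}\,d\tau+\Gamma^\alpha_\tau\,dB^\alpha_\tau\big),\qquad\Gamma^\alpha_\tau=\sum_ke_k\psi^\alpha_k(\tau)e_k^*,
\end{equation}
and by {\bf (H)},
\begin{equation}\label{fut}
\Sigma_l(\tau)=\Sigma_l\qquad\text{whenever }\tau\le l-2.
\end{equation}

\subsection{Proof of Proposition \ref{P1}}
We begin with the feedback construction.

\begin{lemma}\label{L1}
Suppose that $\Gamma^\alpha=U^\alpha R+RU^{\alpha*}$, where the matrices $U^\alpha$ are progressively measurable and almost surely square integrable in time. On an extension of the probability space there is a vector $G$ with law $N(0,R_0)$ such that, for all $\theta\in E$ and $p\ge2$,
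$$\|\langle\theta,G-\bS_M-\eta\rangle\|_{L^p}\le Cp\,\|A\|_{L^p}^{1/2},\qquad A:=\sum_\alpha\int_0^M|R_\tau^{1/2}U_\tau^{\alpha*}\theta|^2d\tau.$$
\end{lemma}

\begin{proof}
We suppress the index $\alpha$ and the sum over it. Let $P$ solve the linear equation
$$dP=-PU\,dB+PU^2d\tau,\qquad P_0=\Id.$$
It\^o's formula and \eqref{dR} give
\begin{equation}\label{PR}
\begin{aligned}
d(PR)&=PRU^*dB-P(\bh\bh^*+URU^*)\,d\tau,\\
d(PRP^*)&=-P(\bh\bh^*+URU^*)P^*d\tau.
\end{aligned}
\end{equation}
Take new independent $E$-valued Brownian motions $\beta^\alpha$ and put
$$G=\int_0^MP\bh\,dB+\int_0^MPUR^{1/2}d\beta+P_M\eta.$$
Realize $\eta$ as the increment on $[M,M+1]$ of a Brownian motion with covariance $R_M$. Then $G$ is the terminal value of a continuous local martingale $\mathcal M$. By \eqref{PR}, its total quadratic variation is the deterministic matrix $R_0$. The local martingale $\exp(\mathrm i\langle\theta,\mathcal M\rangle+\frac12\theta^*\langle\mathcal M\rangle\theta)$ is therefore bounded, and taking its expectation shows that $G$ has law $N(0,R_0)$.

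Likewise, $\langle\theta,G-\bS_M-\eta\rangle$ is the terminal value of a continuous martingale with total quadratic variation $\Psi_M$, where
$$\Psi_\tau=|R_\tau^{1/2}(P_\tau-\Id)^*\theta|^2+\int_0^\tau\big(|\bh^*(P-\Id)^*\theta|^2+|R^{1/2}U^*P^*\theta|^2\big)\,dt.$$
We have $\Psi_0=0$. Expanding the first square and using \eqref{dR} and \eqref{PR}, we find
$$d\Psi=2\theta^*PURU^*\theta\,d\tau-2\theta^*(P-\Id)RU^*\theta\,dB.$$
Let $\bar\Psi=\sup_\tau\Psi_\tau$. By Cauchy-Schwarz, the drift contributes at most $2(\bar\Psi A)^{1/2}$, and the martingale part has quadratic variation at most $4\bar\Psi A$. Hence
$$\|\bar\Psi\|_{L^p}\le C\sqrt p\,\|\bar\Psi\|_{L^p}^{1/2}\|A\|_{L^p}^{1/2}.$$
Stop $\Psi$ at a level, so that the left side is finite, and let the level tend to infinity. This gives $\|\bar\Psi\|_{L^p}\le Cp\|A\|_{L^p}$. One more application of BDG finishes the proof.
\end{proof}

To construct $U^\alpha$, we smooth the step $e_k$ until a variance $2^j$ has accumulated, separately in each direction. For $0\le j\le J$ let
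$$\Pi^j_{i,l}=(\Id-2^{-j}\Sigma_i)\cdots(\Id-2^{-j}\Sigma_{l+1})\quad(i>l),\qquad\Pi^j_{i,l}=\Id\quad(i\le l).$$
These matrices are contractions. Define maps $x^j_k:\RR^n\to E$ by
$$x_k^{-1}=e_k,\qquad x_k^j(i)=\Id-\Pi^j_{i,k+1}\quad(0\le j\le J),\qquad x_k^{J+1}=0.$$
For $-1\le j\le J$ put $d^j_k=x^j_k-x_k^{j+1}$ and $\bar x^j_k=\frac12(x^j_k+x_k^{j+1})$. By telescoping, every $n\times n$ matrix $\psi$ satisfies
\begin{equation}\label{para}
e_k\psi e_k^*=\sum_{j=-1}^J\big(d^j_k\psi\,\bar x_k^{j*}+\bar x^j_k\psi\,d_k^{j*}\big).
\end{equation}

We choose $\eta(i)=\sqrt L\sum_{\mathcal I\ni i}\gamma_{\mathcal I}$. Here $\mathcal I$ runs over the dyadic intervals of $\{1,\dots,2^J\}$, singletons included, and the $\gamma_{\mathcal I}$ are independent standard Gaussian vectors in $\RR^n$. Each coordinate has variance $L(J+1)$, so
\begin{equation}\label{eta}
\EE\|\eta\|_\infty\le CL^{3/2}.
\end{equation}

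\begin{lemma}\label{L2}
For $\tau\le k$ and $c_{-1},\dots,c_J\in\RR^n$,
\begin{equation}\label{K1}
\Big|R_\tau^{-1/2}\sum_j\bar x^j_kc_j\Big|^2\le C\sum_j2^{-j}|c_j|^2.
\end{equation}
Moreover $\|d^j_k(i)\|_{\rm op}\le2$, and for all $i$ and $j$,
\begin{equation}\label{K2}
\sum_k\|d^j_k(i)\Sigma_k^{1/2}\|^2\le C2^j.
\end{equation}
\end{lemma}

\begin{proof}
Recall that $R\ge VV^*$ implies $|R^{-1/2}Vw|\le|w|$. The set $\{k,\dots,2^J\}$ is a disjoint union of at most $J+1$ dyadic intervals. Since $R_\tau\ge\Cov(\eta)$, it follows that
\begin{equation}\label{ek}
\|R_\tau^{-1/2}e_k\|_{\rm op}^2\le(J+1)/L\le C.
\end{equation}
For $0\le j\le J$ we have
$$x_k^j=\sum_{l\ge k+2}e_l\Sigma_l^{1/2}w^j_l,\qquad w^j_l=2^{-j}\Sigma_l^{1/2}\Pi^j_{l-1,k+1}.$$
Direct expansion gives, for $l\ge k+2$,
$$\Pi^{j*}_{l-1,k+1}\Pi^{j'}_{l-1,k+1}-\Pi^{j*}_{l,k+1}\Pi^{j'}_{l,k+1}=w_l^{j*}\big((2^j+2^{j'})\Id-\Sigma_l\big)w_l^{j'}.$$
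Sum over $l$. The case $j=j'$ yields $\sum_lw_l^{j*}w^j_l\le\Id$, and the general case then yields
$$\Big\|\sum_lw_l^{j*}w_l^{j'}\Big\|_{\rm op}\le\frac3{2^j+2^{j'}}\le3\cdot2^{-|j-j'|/2}\,2^{-(j+j')/2}.$$
By \eqref{fut}, $R_\tau\ge\sum_{l\ge k+2}e_l\Sigma_le_l^*$. Therefore
$$\Big|R_\tau^{-1/2}\sum_{j=0}^Jx^j_kc_j\Big|^2\le\sum_l\Big|\sum_{j=0}^Jw^j_lc_j\Big|^2\le C\sum_{j=0}^J2^{-j}|c_j|^2.$$
Together with \eqref{ek}, this proves \eqref{K1}.

The bound $\|d^j_k(i)\|_{\rm op}\le2$ is immediate. For \eqref{K2} it is enough to show that
$$\sum_k\|(e_k-x^j_k)(i)\Sigma_k^{1/2}\|^2\le C2^j,\qquad-1\le j\le J+1.$$
This is trivial for $j=-1$, and for $j=J+1$ it follows from $M\le2^J$. For the other $j$ we have $(e_k-x_k^j)(i)=1_{\{i\ge k\}}\Pi^j_{i,k+1}$. Drop the superscript. For $k\le i$,
$$\Pi_{i,k}\Pi_{i,k}^*-\Pi_{i,k-1}\Pi_{i,k-1}^*\ge2^{-j}\,\Pi_{i,k}\Sigma_k\Pi_{i,k}^*,$$
so $\sum_{k\le i}\|\Pi_{i,k}\Sigma_k^{1/2}\|^2\le n2^j$. For $k<i$, the identity $\Pi_{i,k+1}=\Pi_{i,k}+2^{-j}\Pi_{i,k+1}\Sigma_{k+1}$ gives
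$$\|\Pi_{i,k+1}\Sigma_k^{1/2}\|\le\|\Pi_{i,k}\Sigma_k^{1/2}\|+\|\Pi_{i,k+1}\Sigma_{k+1}^{1/2}\|.$$
The term $k=i$ contributes at most $n$, and \eqref{K2} follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
By \eqref{para}, Lemma \ref{L1} applies with
$$U^\alpha_\tau=\sum_{k,j}d^j_k\,\psi^\alpha_k(\tau)\,\bar x_k^{j*}R_\tau^{-1}.$$
Let $\theta$ be one of the $nM$ coordinate vectors of $E$. At each time at most two indices $k$ contribute, and they satisfy $\tau\le k$. Hence \eqref{K1} gives $A\le C\sum_kA_k$, where
$$A_k=\sum_{j,\alpha}2^{-j}\int_0^M|\psi^\alpha_k(\tau)d_k^{j*}\theta|^2d\tau.$$
This is the total quadratic variation of the vector-valued martingale $(2^{-j/2}\EE_\tau[Q_k]d_k^{j*}\theta)_j$. That martingale is bounded by a constant, so the conditional expectation of its remaining quadratic variation never exceeds $C$. For an integer $p\ge1$, write $A_k^p/p!$ as an iterated integral and condition successively. This gives $\EE A_k^p\le p!\,C^{p-1}\EE A_k$, and hence $\EE e^{cA_k}\le\exp(C\EE A_k)$.

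Since $Q_k^2\le Q_k$, estimate \eqref{K2} implies
$$\sum_k\EE A_k\le\sum_j2^{-j}\sum_k|\Sigma_k^{1/2}d_k^{j*}\theta|^2\le CL.$$
The variable $A_k$ depends only on the increments of $B$ on $[(k-2)_+,k]$. Thus the $A_k$ with even $k$ are independent, and so are those with odd $k$. By Cauchy-Schwarz, $\EE e^{cA}\le e^{CL}$, whence $\|A\|_{L^L}\le CL$. Lemma \ref{L1} with $p=L$ now gives $\EE\|G-\bS_M-\eta\|_\infty\le CL^{3/2}$. By \eqref{eta}, removing $\eta$ from both laws costs at most $CL^{3/2}$.
\end{proof}

\subsection{Proof of Proposition \ref{P2}}
Put $\delta=c_1L^{-1/2}$, with $c_1\le1$ to be fixed. Enlarge $E$ to $(\RR^n)^{M+1+2^J}$, and set $\Sigma_l(\tau)=\Sigma_l=\Id$ for $l>M$. Let $\eta$ be standard Gaussian in $E$. Relations \eqref{dR} and \eqref{fut} remain valid. With further independent standard Gaussian vectors $\gamma_l\in\RR^n$, define
$$z_\tau=\bS_\tau+\sum_le_l\Sigma_l(\tau)^{1/2}\gamma_l+\eta,\qquad0\le\tau\le M.$$
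Given $B$ up to time $\tau$, the law of $z_\tau$ is $N(\bS_\tau,R_\tau)$. The first $M$ coordinates of $z_M-\eta$ are $S_1,\dots,S_M$, and those of $z_0-\eta$ form the Gaussian counterpart of this sequence. Since $\EE\|\eta\|_\infty\le C\sqrt L$, it suffices to prove that $\WW_1(z_0,z_M)\le C\sqrt L$.

\medskip\noindent{\bf Step 1: the interpolation formula.}
Let $\phi\in C_c^\infty(E)$. The function $u(x,R)=\int\phi\,dN(x,R)$ satisfies $\partial_Ru=\frac12\nabla_x^2u$. Apply It\^o's formula to $u(\bS_\tau,R_\tau)$. By \eqref{dR} the second order drift terms cancel, and for almost every $\tau$,
\begin{equation}\label{lind}
\frac d{d\tau}\EE\phi(z_\tau)=\sum_\alpha\EE\Big(\frac12\nabla^3\phi(z_\tau)[\bh^\alpha_\tau\otimes\Gamma^\alpha_\tau]+\frac18\nabla^4\phi(z_\tau)[\Gamma^\alpha_\tau\otimes\Gamma^\alpha_\tau]\Big).
\end{equation}
Fix $\tau\in(k-1,k)$. The tensors in \eqref{lind} are linear combinations of at most $C$ products $x_1\otimes\dots\otimes x_s$ with $s\in\{3,4\}$. Each factor is $e_ku$ or $e_{k+1}u$ for a unit vector $u$. The coefficients are known at time $\tau$ and are bounded by $C(\Lambda^{-3}\delta)^{s-2}$.

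\medskip\noindent{\bf Step 2: reduction to a first order operator.}
For $0\le j\le J$ and $z\in E$, put
$$\mathcal I_j=\{k+2,\dots,k+1+2^j\},\qquad[z]_{\tau,j}=z(k+1+2^j)-z(k+1).$$
Let $\Sigma_{\mathcal I_j}=\sum_{l\in\mathcal I_j}\Sigma_l$, which is at least $2^j\Lambda^{-1}\Id$. By \eqref{fut},
\begin{equation}\label{Gj}
G_{\tau,j}:=\sum_{l\in\mathcal I_j}\Sigma_l^{1/2}\gamma_l=[z_\tau]_{\tau,j}-[\eta]_{\tau,j}.
\end{equation}
For a factor $x=e_ku$ or $x=e_{k+1}u$, define vectors $x^j\in E$ and Gaussian variables $w^j$ by
$$x^j=\sum_{l\in\mathcal I_j}e_l\Sigma_l\Sigma_{\mathcal I_j}^{-1}u,\qquad w^j=\langle\Sigma_{\mathcal I_j}^{-1}u,G_{\tau,j}\rangle\qquad(0\le j\le J).$$
Note that $x^0=e_{k+2}u$. Set also $x^{-1}=x$, $w^{-1}=w^0+\langle x-x^0,\eta\rangle$, $x^{J+1}=0$ and $w^{J+1}=0$. The following properties hold.
\begin{itemize}
\item[(a)] $\EE_\tau[w^jz_\tau]=x^j$, and $w^j$ has variance at most $C\Lambda2^{-j}$.
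\item[(b)] $|(x^j-x^{j+1})(i)|\le2\Lambda1_{\mathcal T_{i,j}}(\tau)$, where $\mathcal T_{i,j}=\{\tau\in[0,M]:|\tau-i|\le2^{j+2}\}$.
\item[(c)] Let $\varkappa_{\tau,j}=1+2^{-j/2}(|G_{\tau,j}|+\|\eta\|_\infty)$. Then $|w^j|\le\Lambda2^{-j/2}\varkappa_{\tau,j}$ for $0\le j\le J$, and $|w^{-1}|\le C\Lambda\varkappa_{\tau,0}$.
\end{itemize}
For (b), observe that $x^j$ vanishes to the left of $\mathcal I_j$ and equals $u$ to its right. When $j=J$, use $M+1+2^J\le2^{J+2}$.

Now telescope:
$$x_1\otimes\dots\otimes x_s=\sum_{j=-1}^J\sum_{a=1}^sx_1^{j+1}\otimes\dots\otimes x_{a-1}^{j+1}\otimes(x_a^j-x_a^{j+1})\otimes x_{a+1}^j\otimes\dots\otimes x_s^j.$$
In each term we keep the derivative in the direction $x^j_a-x_a^{j+1}$. We integrate by parts in the other $s-1$ directions, conditionally on $B$ up to time $\tau$. By (a), this replaces those derivatives by the Wick product of the corresponding variables $w$. Recall that the Wick products of orders two and three are
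$$w_1w_2-\EE[w_1w_2],\qquad w_1w_2w_3-w_1\EE[w_2w_3]-w_2\EE[w_1w_3]-w_3\EE[w_1w_2].$$
We obtain a random vector $V_\tau$, not depending on $\phi$, such that
\begin{equation}\label{cont}
\frac d{d\tau}\EE\phi(z_\tau)=\EE\langle\nabla\phi(z_\tau),V_\tau\rangle.
\end{equation}
By (a)-(c),
$$|V_\tau(i)|\le C\sum_{j=0}^J1_{\mathcal T_{i,j}}(\tau)\big(\delta2^{-j}\varkappa_{\tau,j}^2+\delta^22^{-3j/2}\varkappa_{\tau,j}^3\big).$$
By \eqref{Gj}, $\varkappa_{\tau,j}^2\le C(1+2^{-j}|[z_\tau]_{\tau,j}|^2+2^{-j}\|\eta\|_\infty^2)$. Also, both $\varkappa_{\tau,j}$ and $\|\eta\|_\infty$ have $L^{3L}$ norm at most $C\sqrt L$. It follows that
\begin{equation}\label{vel}
|V_\tau(i)|\le C\delta\sum_{j=0}^J4^{-j}1_{\mathcal T_{i,j}}(\tau)\,|[z_\tau]_{\tau,j}|^2+V'_\tau(i),
\end{equation}
where $V'_\tau(i)\ge0$ satisfies
\begin{equation}\label{vrem}
\int_0^M\|V'_\tau(i)\|_{L^L}d\tau\le C\sum_{j=0}^J\big(\delta+\delta2^{-j}L+\delta^22^{-j/2}L^{3/2}\big)\le C\sqrt L.
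\end{equation}

\medskip\noindent{\bf Step 3: the coupling.}
Let $v_\tau(z)$ and $v'_\tau(z)$ be jointly Borel versions of $\EE[V_\tau|z_\tau=z]$ and $\EE[V'_\tau|z_\tau=z]$. By \eqref{cont}, the laws of $z_\tau$ form a weakly continuous solution of the continuity equation with velocity $v$, and $\int_0^M\EE|v_\tau(z_\tau)|^2d\tau<\infty$. Under these conditions, the superposition principle \cite[Theorem 8.2.1]{AGS} provides a random absolutely continuous curve $\sz$ such that $\sz_\tau$ has the law of $z_\tau$ for every $\tau$, and $\dot\sz_\tau=v_\tau(\sz_\tau)$ almost everywhere.

The first term in \eqref{vel} is a function of $z_\tau$. Hence \eqref{vel} also holds with $(v_\tau(\sz_\tau),\sz_\tau,v'_\tau(\sz_\tau))$ in place of $(V_\tau,z_\tau,V'_\tau)$. Let $D=\sup_\tau\|\sz_\tau-\sz_0\|_\infty$, which is finite. The numbers $a=|[\sz_\tau]_{\tau,j}|$ and $a_0=|[\sz_0]_{\tau,j}|$ satisfy $a\le a_0+2D$, and therefore $a^2\le a_0^2+4aD$. Integrating the velocity, we get
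\begin{equation}\label{self}
D\le C_*\delta(D_1+D\,D_2)+D_3,
\end{equation}
where $C_*$ depends only on $n,d$ and
\begin{gather*}
D_1=\max_i\sum_{j=0}^J4^{-j}\int_{\mathcal T_{i,j}}|[\sz_0]_{\tau,j}|^2d\tau,\qquad
D_2=\max_i\sum_{j=0}^J4^{-j}\int_{\mathcal T_{i,j}}|[\sz_\tau]_{\tau,j}|\,d\tau,\\
D_3=\max_i\int_0^Mv'_\tau(\sz_\tau)(i)\,d\tau.
\end{gather*}
By \eqref{Gj}, $\|[\sz_\tau]_{\tau,j}\|_{L^L}\le C2^{j/2}\sqrt L$. Minkowski's and Jensen's inequalities and \eqref{vrem} then give
$$\|D_2\|_{L^L}+\|D_3\|_{L^L}\le C\sqrt L.$$

The variable $D_1$ depends only on $\sz_0$, so we may compute its law using $z_0$. For fixed $i$, the sum defining it is a nonnegative quadratic form in the standard Gaussian vector $(\gamma,\eta)$, with mean at most $C(J+1)\le CL$. This form is bounded by
$$C\sum_j2^{-j}\Big(\sum_{|l-i|\le2^{j+3}}|\gamma_l|\Big)^2+C\|\eta\|_\infty^2\le C\Big(\sum_l|\gamma_l|^2+|\eta|^2\Big),$$
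by Hardy's inequality. Its square root is thus $C$-Lipschitz. Gaussian concentration bounds the $L^L$ norm of the form by $CL$, and so $\EE D_1\le CL$.

Choose $c_1$ so small that $2C_*\delta\|D_2\|_{L^L}\le e^{-1}$. Then the event $\{C_*\delta D_2>1/2\}$ has probability at most $e^{-L}$. Outside it, \eqref{self} gives $D\le2C_*\delta D_1+2D_3$. On it, we use Cauchy-Schwarz and $\EE\|z_0\|_\infty^2+\EE\|z_M\|_\infty^2\le CM$. Altogether,
$$\EE\|\sz_M-\sz_0\|_\infty\le C\delta L+C\sqrt L+C\sqrt Me^{-L/2}\le C\sqrt L.$$
This proves Proposition \ref{P2}.\qed

\section{Proof of the convergence rates}

\subsection{A priori estimates}
We use the following known results; see \cite[Lemma 3.1, Proposition 3.1 and Section 5.1]{HLLS} and \cite{RSX}.

\begin{proposition}\label{known}
Under {\bf A1}-{\bf A3}, the map $\bar b$ is Lipschitz and
$$\sup_{\ep\le1/2}\Big(\EE\|X^\ep\|_\infty^6+\sup_{t\le T}\EE|Y^\ep_t|^6+\EE\|Z^\ep\|_\infty^2\Big)<\infty.$$
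The function $\Phi$ solves $-\mathcal L^{x,\mu}\Phi=b-\bar b$, where $\mathcal L^{x,\mu}$ is the generator of the frozen equation. Its derivative $\partial_y\Phi$ is bounded and Lipschitz in $(x,\mu,y)$. The quantities $|\Phi|$, $\|\partial_x\Phi\|$, $\|\partial^2_{xx}\Phi\|$, $\|\partial_\mu\Phi\|_{L^2(\mu)}$ and $\|\partial_z\partial_\mu\Phi\|_{L^2(\mu)}$ are at most $C(1+|x|+|y|+\mu(|\cdot|^2)^{1/2})$.
\end{proposition}

In particular $\mathcal D_\ep$ is bounded, so we may assume that $\ep$ is small. It also follows that $\|H(x,\mu,y)\|\le C(1+|y|)$ and
\begin{equation}\label{Hlip}
\|H(x,\mu,y)-H(x',\mu',y')\|\le C(1+|y'|)\big(|x-x'|+\WW_2(\mu,\mu')+|y-y'|\big).
\end{equation}
If $g$ is bounded, then $H$ is bounded and Lipschitz.

Since $g$ is Lipschitz, there is $r>q$ such that \eqref{diss} holds with $(r,\kappa/2)$ in place of $(q,\kappa)$. We fix this $r$.

\begin{lemma}\label{contr}
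Let $dD_s=(\alpha_s+\alpha'_s)ds+(\beta_s+\beta'_s)dB_s$, where
$$2\langle\alpha,D\rangle+(r-1)\|\beta\|^2\le-\tfrac\kappa2|D|^2,\qquad\|\beta\|\le C|D|,\qquad|\alpha'|+\|\beta'\|\le\pi.$$
Then for $2\le p\le r$,
$$\EE|D_s|^p\le e^{-cs}\,\EE|D_0|^p+C\int_0^se^{-c(s-u)}\,\EE\pi_u^p\,du.$$
\end{lemma}
\begin{proof}
By It\^o's formula and Young's inequality, the drift of $|D|^p$ is at most
$$\tfrac p2|D|^{p-2}\big(-\tfrac\kappa2|D|^2+C|D|\pi+C\pi^2\big)\le-c|D|^p+C\pi^p.$$
Multiply by $e^{cs}$, localize and take expectations.
\end{proof}

We apply this lemma in the fast time $s=t/\ep$. It covers the difference of two solutions of the fast equation with different inputs $(x_s,\mu_s)$, and also the linearized equation. By {\bf A3} it covers a single solution, with bounded $\pi$. Thus all solutions started at $0$, and all the measures $\nu^{x,\mu}$, have uniformly bounded moments of order $r$.

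\begin{lemma}\label{bbar}
The derivative $\partial_x\bar b$ is Lipschitz in $x$, uniformly in $\mu$. Moreover,
$$|\bar b(x,\mu)-\bar b(x,\mu')|\le C\max_{F=b,f,g}\,\sup_y\|F(x,\mu,y)-F(x,\mu',y)\|.$$
\end{lemma}
\begin{proof}
We have $\bar b(x,\mu)=\lim_{s\to\infty}\EE\, b(x,\mu,y_s^{x,\mu,0})$. The second claim follows by applying Lemma \ref{contr} to $y^{x,\mu,0}-y^{x,\mu',0}$.

For the first claim, let $y^\pm=y^{x\pm u,\mu,0}$ and $y^0=y^{x,\mu,0}$. Lemma \ref{contr} gives $\|y^\pm_s-y^0_s\|_{L^4}\le C|u|$. By Taylor's formula, $y^++y^--2y^0$ solves the equation linearized at $y^0$, with a forcing term bounded by $C(|u|^2+|y^+-y^0|^2+|y^--y^0|^2)$. Its $L^2$ norm is therefore at most $C|u|^2$. Expanding $b$ in the same way, we get
$$|\bar b(x+u,\mu)+\bar b(x-u,\mu)-2\bar b(x,\mu)|\le C|u|^2.$$
Each component of $\bar b(\cdot,\mu)$ is thus both semiconvex and semiconcave, and so has a Lipschitz gradient.
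\end{proof}

\subsection{Construction of the auxiliary processes}
Let $\hat Y$ be the fast motion driven by the averaged process:
$$d\hat Y_t=\ep^{-1}f(\bar X_t,\bar\mu_t,\hat Y_t)\,dt+\ep^{-1/2}g(\bar X_t,\bar\mu_t,\hat Y_t)\,dW^2_t,\qquad\hat Y_0=0.$$
Put $\hat H_t=H(\bar X_t,\bar\mu_t,\hat Y_t)$ and $\hat\Theta_t=\EE[\hat H_t\hat H_t^*|\cG]^{1/2}$, and define
$$\hat Z_t=\Xi_t\int_0^t\Xi_s^{-1}\hat H_s\,dW^2_s,\qquad\tilde Z_t=\Xi_t\int_0^t\Xi_s^{-1}\hat\Theta_s\,dW_s.$$
The process $\hat Z$ solves \eqref{lim} with $\hat H\,dW^2$ in place of $\Theta\,dW$. Given $\cG$, both processes are centered, they have the same covariance, and $\tilde Z$ is Gaussian. Since $\partial_x\bar b$ and $\partial_x\sigma$ are bounded, the variable
$$K=1+\sup_{t\le T}\big(\|\Xi_t\|+\|\Xi_t^{-1}\|\big)$$
has moments of all orders. Set $\ell_\ep=\sqrt{\log(1/\ep)}$ if $g$ is bounded, and $\ell_\ep=\ep^{-1/q}$ otherwise.

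\begin{lemma}\label{supY}
We have $\EE\|Y^\ep\|_\infty^2+\EE\|\hat Y\|_\infty^2\le C\ell_\ep^2$.
\end{lemma}
\begin{proof}
Work in fast time. Let $y$ solve the fast equation with any adapted input and $y_0=0$. By linear growth and the moment bound, $\EE\sup_{k\le s\le k+1}|y_s|^r\le C$. Summing over $k\le T/\ep$ gives the required bound for $y$ in the general case.

If $g$ is bounded, It\^o's formula gives $\frac d{ds}\EE|y_s|^p\le p\,\EE[|y_s|^{p-2}(Cp-c|y_s|^2)]$ for all $p\ge2$. Hence $\|y_s\|_{L^p}\le C\sqrt p$. By Gronwall's lemma and BDG, the same bound holds for the supremum over a unit interval. Now take $p=2+\log(1/\ep)$.

This covers $\hat Y$. For $Y^\ep$, subtract the solution with the same input started at $0$. By \eqref{diss}, the fourth power of the norm of the difference is a supermartingale. The supremum of that norm therefore exceeds $a$ with probability at most $a^{-4}\EE|\zeta|^4$, so it is bounded in $L^2$.
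\end{proof}

\begin{proposition}\label{lin}
We have $\EE\|Z^\ep-\hat Z\|_\infty\le C\sqrt\ep\,\ell_\ep$.
\end{proposition}
\begin{proof}
{\bf Step 1: the oscillating term.} Write $\Phi_t$ and $H_t$ for the values of $\Phi$ and $H$ at $(X^\ep_t,\mu^\ep_t,Y^\ep_t)$. It\^o's formula for $\Phi_t$, as computed in \cite[Section 3.3]{HLLS}, gives
\begin{align*}
F^\ep_t&:=\ep^{-1/2}\int_0^t\big(b(X^\ep_s,\mu^\ep_s,Y^\ep_s)-\bar b(X^\ep_s,\mu^\ep_s)\big)ds\\
&=\int_0^tH_s\,dW^2_s+\sqrt\ep\Big(\Phi_0-\Phi_t+\int_0^ta_s\,ds+\int_0^ta'_s\,dW^1_s\Big).
\end{align*}
Here $a'=(\partial_x\Phi)\sigma$. The process $a$ collects the terms that pair $b$ with $\partial_x\Phi$ and $\partial_\mu\Phi$, and $\sigma\sigma^*$ with $\partial_{xx}^2\Phi$ and $\partial_z\partial_\mu\Phi$. By Proposition \ref{known}, $|a_s|+\|a'_s\|\le C(1+|X^\ep_s|+|Y^\ep_s|)^3$, which is bounded in $L^2$. By Lemma \ref{supY}, the uniform norm of the expression in the large parentheses has mean at most $C\ell_\ep$.

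Since $\EE|X^\ep_t-\bar X_t|^2\le C\ep$, Lemma \ref{contr} gives $\EE\int_0^T|Y^\ep_t-\hat Y_t|^2dt\le C\ep$. By \eqref{Hlip} and Cauchy-Schwarz,
$$\EE\Big(\int_0^T\|H_t-\hat H_t\|^2dt\Big)^{1/2}\le C\big(1+\EE\|\hat Y\|_\infty^2\big)^{1/2}\sqrt\ep.$$
With BDG we conclude that
\begin{equation}\label{osc}
\EE\Big\|F^\ep-\int_0^\cdot\hat H\,dW^2\Big\|_\infty\le C\sqrt\ep\,\ell_\ep.
\end{equation}

{\bf Step 2: the dependence on the law.} Put $\rho=Z^\ep-\hat Z$, and let $\mu^u$ be the law of $\bar X_t+u\sqrt\ep Z^\ep_t$. For $F=b,\sigma,f,g$, with $(x,y)$ fixed,
$$F(\mu^\ep_t)-F(\bar\mu_t)=\sqrt\ep\int_0^1\EE\big[\partial_\mu F(\mu^u)(\bar X_t+u\sqrt\ep Z^\ep_t)\,Z^\ep_t\big]du.$$
Since $\partial_z\partial_\mu F$ is bounded, replacing the point $\bar X_t+u\sqrt\ep Z^\ep_t$ by $\bar X_t$ changes the right side by at most $C\ep$. Since $\EE[\hat Z_t|\cG]=0$, we may then replace the factor $Z^\ep_t$ by $\rho_t$. Hence, uniformly in $(x,y)$,
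$$\|F(\mu^\ep_t)-F(\bar\mu_t)\|\le C(\sqrt\ep\,\EE|\rho_t|+\ep).$$
By Lemma \ref{bbar} this also holds for $\bar b$. A Taylor expansion in $x$ now gives, for $F=\bar b,\sigma$,
\begin{equation}\label{tay}
\Big\|\frac{F(X^\ep_t,\mu^\ep_t)-F(\bar X_t,\bar\mu_t)}{\sqrt\ep}-\partial_xF(\bar X_t,\bar\mu_t)\hat Z_t\Big\|\le C\big(|\rho_t|+\EE|\rho_t|+\sqrt\ep(1+\|Z^\ep\|_\infty^2)\big).
\end{equation}

{\bf Step 3: conclusion.} Let $\varphi(t)=\EE\sup_{s\le t}|\rho_s|$, which is finite. Subtract the equations of $Z^\ep$ and $\hat Z$, and use \eqref{osc}, \eqref{tay} and BDG in $L^1$. Since $\int_0^t|\rho|^2ds\le\sup_{s\le t}|\rho_s|\int_0^t|\rho|\,ds$, we obtain
$$\varphi(t)\le C\sqrt\ep\,\ell_\ep+C\int_0^t\varphi\,ds+C\Big(\varphi(t)\int_0^t\varphi\,ds\Big)^{1/2}.$$
Young's inequality and Gronwall's lemma complete the proof.
\end{proof}

\begin{proposition}\label{cov}
We have $\EE\|\tilde Z-Z\|_\infty\le C\sqrt\ep$. If $\Theta\ge c_0\Id$, there are a constant $s_0$ and events $\Omega_\ep\in\cG$ with $\PP(\Omega_\ep^c)\le C\ep^{3/2}$ on which $\hat\Theta_t\ge\frac{c_0}2\Id$ for all $t\in[s_0\ep,T]$.
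\end{proposition}
\begin{proof}
Condition on $\cG$ and fix $t$. Let $Y'$ be a stationary solution of the fast equation with the constant input $(\bar X_t,\bar\mu_t)$, driven by $W^2$. Lemma \ref{contr} gives $\EE[|\hat Y_t-Y'_t|^4|\cG]\le C\chi_t^4$, where
$$\chi_t^4=e^{-ct/\ep}+\frac1\ep\int_0^te^{-c(t-s)/\ep}\big(|\bar X_t-\bar X_s|+\WW_2(\bar\mu_t,\bar\mu_s)\big)^4ds.$$
The inequality of Araki and Yamagami \cite{AY} states that Hilbert-Schmidt operators satisfy $\|(V^*V)^{1/2}-(V'^*V')^{1/2}\|\le\sqrt2\|V-V'\|$. Apply it to the maps $u\mapsto\hat H_t^*u$ and $u\mapsto H^*(\bar X_t,\bar\mu_t,Y'_t)u$, with values in $L^2$ of the conditional law. With \eqref{Hlip} this yields
$$\|\hat\Theta_t-\Theta(\bar X_t,\bar\mu_t)\|\le C\chi_t.$$
Since $\EE|\bar X_t-\bar X_s|^6\le C|t-s|^3$, we have $\EE\chi_t^4\le e^{-ct/\ep}+C\ep^2$. By the conditional Doob inequality,
$$\EE\|\tilde Z-Z\|_\infty\le C\,\EE\Big[K^2\Big(\int_0^T\chi_t^2dt\Big)^{1/2}\Big]\le C\sqrt\ep.$$

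By Kolmogorov's criterion, the $\frac14$-H\"older seminorm $[\bar X]_{1/4}$ belongs to $L^6$. Moreover $\chi_t\le e^{-ct/(4\ep)}+C\ep^{1/4}(1+[\bar X]_{1/4})$. The second claim therefore holds with $\Omega_\ep=\{1+[\bar X]_{1/4}\le c\,\ep^{-1/4}\}$, for small $c$ and large $s_0$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
Condition on $\cG$, so that $\bar X$, $\Xi$ and $K$ are deterministic. The constants below do not depend on this conditioning. Put $N=T/\ep$ and $L=2+\log N$, and for $0\le s\le N$ let
$$B_s=\ep^{-1/2}W^2_{\ep s},\qquad y_s=\hat Y_{\ep s},\qquad\mathcal H_s(y)=\Xi_{\ep s}^{-1}H(\bar X_{\ep s},\bar\mu_{\ep s},y),\qquad S_s=\int_0^s\mathcal H_u(y_u)\,dB_u.$$
Then $\hat Z_t=\sqrt\ep\,\Xi_tS_{t/\ep}$. Computing $\Delta(S)$ under the conditional law, we deduce from Propositions \ref{lin} and \ref{cov} that
\begin{equation}\label{red}
\mathcal D_\ep\le C\sqrt\ep\,\ell_\ep+\sqrt\ep\,\EE[K\Delta(S)].
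\end{equation}
We always have the trivial bound $\Delta(S)\le CK\sqrt N$.

\medskip\noindent{\bf Step 1: finite memory.}
Let $C_0$ be a large constant. Put $\lambda_0=C_0L$ for parts (i) and (ii), and $\lambda_0=C_0K^{24}L$ for part (iii). If $N<\lambda_0$, the trivial bound already implies the estimates of $\Delta(S)$ obtained below. Otherwise let $M=\lfloor N/\lambda_0\rfloor$ and $\lambda=N/M\in[\lambda_0,2\lambda_0]$.

For $s\in((k-1)\lambda,k\lambda]$, let $\tilde y_s$ be the value at time $s$ of the solution of the equation for $y$ restarted from $0$ at time $(k-2)_+\lambda$. Put $\tilde h_s=\mathcal H_s(\tilde y_s)$ and $\tilde S=\int\tilde h\,dB$. Lemma \ref{contr} and \eqref{Hlip} give
\begin{equation}\label{mem}
\|\tilde h_s\|_{L^r}\le CK,\qquad\|\tilde h_s-\mathcal H_s(y_s)\|_{L^2}\le CKe^{-c\lambda}.
\end{equation}
For $C_0$ large, \eqref{stab} then yields $\Delta(S)\le\Delta(\tilde S)+CK$.

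\medskip\noindent{\bf Step 2: proof of (i) and (ii).}
For a level $a>0$ define, on $[0,M]$,
\begin{equation}\label{resc}
h_t=a^{-1}\tilde h_{\lambda t}1_{\{\|\tilde h_{\lambda t}\|\le a\}},\qquad B'_t=\lambda^{-1/2}B_{\lambda t}.
\end{equation}
The pair $(h,B')$ satisfies {\bf (H)}. By Proposition \ref{P1}, scaling and \eqref{stab},
$$\Delta(\tilde S)\le Ca\sqrt\lambda\,L^{3/2}+4\Big(\int_0^N\EE\big[\|\tilde h_s\|^21_{\{\|\tilde h_s\|>a\}}\big]ds\Big)^{1/2}.$$
For (i), take $a=KN^{1/r}$. By \eqref{mem} the integral is at most $CNK^ra^{2-r}=Ca^2$. Since $r>q$, we get
$$\Delta(S)\le CKN^{1/r}L^2\le CKN^{1/q}.$$
For (ii), take $a=CK$ with $C$ so large that nothing is truncated. Then $\Delta(S)\le CKL^2$. In both cases the claim follows from \eqref{red}.

\medskip\noindent{\bf Step 3: proof of (iii).}
Use \eqref{resc} again with $a=CK$ and no truncation. We verify the hypotheses of Proposition \ref{P2} on $\Omega_\ep$.

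For a unit vector $u$ and $s\ge s_0$,
$$\|\mathcal H_s(y_s)^*u\|_{L^2}=|\hat\Theta_{\ep s}(\Xi_{\ep s}^{-1})^*u|\ge\frac{c_0}{2K}.$$
If $C_0$ is large, then $\lambda\ge2s_0$, and \eqref{mem} gives $\|\tilde h_s^*u\|_{L^2}\ge c_0/(4K)$. Hence $\Sigma_k\ge\Lambda^{-1}\Id$ for every $k$, with $\Lambda=CK^4$.

Next consider the Malliavin derivative $\mathrm D_u\tilde y_s$ with respect to $B$. It vanishes if $u$ precedes the restart time or exceeds $s$. Otherwise it solves the linearized equation, starting at time $u$ from a value of the bounded matrix $g$ \cite[Theorem 2.2.1]{Nu}. By Lemma \ref{contr}, its conditional second moment given $B$ up to time $u$ is at most $Ce^{-c(s-u)}$. The maps $a^{-2}\mathcal H_s\mathcal H_s^*$ are $C$-Lipschitz. The chain rule and the Clark-Ocone formula \cite[Propositions 1.2.4 and 1.3.14]{Nu}, written for $B'$, therefore give
$$\|\psi^\alpha_k(\tau)\|\le C\int_\tau^\infty\sqrt\lambda\,e^{-c\lambda(t-\tau)}dt\le C\lambda^{-1/2}\le c_1\Lambda^{-3}L^{-1/2},$$
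provided that $C_0$ is large.

Proposition \ref{P2} now gives, on $\Omega_\ep$,
$$\Delta(S)\le CK\sqrt{\lambda L}\le CK^{13}L.$$
By the trivial bound, the complement of $\Omega_\ep$ contributes at most $C\,\EE[K^21_{\Omega_\ep^c}]\le C\ep^{3/4}$ to \eqref{red}. Since $K$ has moments of all orders, (iii) follows.\qed

\section{Proof of optimality}
We use the classical method of comparing largest increments. For $0<u\le T$, the functional
$$\phi_u(z)=\max_{1\le k\le T/u}|z_{ku}-z_{(k-1)u}|$$
is $2$-Lipschitz in the uniform norm. Hence $2\WW_1(Z^\ep,Z)\ge|\EE\phi_u(Z^\ep)-\EE\phi_u(Z)|$.

\begin{proof}[Proof of Theorem \ref{T2}{\rm(i)}]
Let all dimensions be one, let $\vartheta=(q'-1)/2$, and take
$$b=y,\qquad\sigma=0,\qquad f=-\vartheta y,\qquad g=\sqrt{1+y^2}.$$
Since $|g'|\le1$, condition \eqref{diss} holds with $\kappa=q'-q$. The other conditions are clear. The invariant measure $\nu$ has density proportional to $(1+y^2)^{-1-\vartheta}$, so $\nu((a,\infty))\asymp a^{-q'}$ for $a\ge1$. Take $\xi=0$ and let $\zeta$ have law $\nu$, so that $\zeta\in L^6$.

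Here $\bar b=0$ and $Z=\Theta W$ with constant $\Theta$. Thus $\EE\phi_\ep(Z)\le C\sqrt{\ep\log(1/\ep)}$. With $N=\lfloor T/\ep\rfloor$ and the stationary process $y_s=Y^\ep_{\ep s}$,
$$\phi_\ep(Z^\ep)=\sqrt\ep\max_{0\le k<N}\Big|\int_k^{k+1}y_s\,ds\Big|.$$
Put $a=N^{1/q'}$ and $\chi(y)=\min\{1,(y/a-1)_+\}$. Then $\nu(\chi)\asymp1/N$. Since $\chi$ is $a^{-1}$-Lipschitz, Lemma \ref{contr} gives
$$|\Cov(\chi(y_0),\chi(y_k))|\le Ce^{-ck}a^{-1}\,\EE\big[(1+|y_0|)1_{\{y_0>a\}}\big]\le Ce^{-ck}/N.$$
So $\sum_{k<N}\chi(y_k)$ has mean at least $c$ and second moment at most $C$. By Cauchy-Schwarz it is positive with probability at least $c$. Hence the first integer $k_*$ with $y_{k_*}>a$ satisfies $\PP(k_*<N)\ge c$. By the Markov property and $\EE[y_s|y_0]=e^{-\vartheta s}y_0$,
$$\EE\phi_\ep(Z^\ep)\ge\sqrt\ep\,\frac{1-e^{-\vartheta}}\vartheta\,\EE\big[y_{k_*}1_{\{k_*<N\}}\big]\ge c\,\ep^{1/2-1/q'}.$$
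This dominates $\EE\phi_\ep(Z)$ as $\ep\to0$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}{\rm(ii)}]
Since $\sigma$ is constant and $b$ is bounded, the paths of $Z^\ep$ are $C\ep^{-1/2}$-Lipschitz. Hence $\phi_u(Z^\ep)\le Cu\,\ep^{-1/2}$.

Given $\cG$, the increments of $\int\Theta\,dW$ over disjoint intervals of length $u$ are independent centered Gaussian vectors with covariance at least $c_0^2u\,\Id$. The drift in \eqref{lim} changes each increment by at most $Cu\|Z\|_\infty$. For small $u$ we therefore have
$$\EE\phi_u(Z)\ge c\sqrt{u\log(1/u)}-Cu.$$
Take $u=\iota\,\ep\log(1/\ep)$ with a fixed $\iota\in(0,1)$. For small $\ep$,
$$2\WW_1(Z^\ep,Z)\ge(c\sqrt\iota-C\iota)\sqrt\ep\log(1/\ep),$$
where $c$ and $C$ do not depend on $\iota$. Choosing $\iota$ small completes the proof.
\end{proof}

\end{document}
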